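\documentclass[aps,twocolumn,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Optimal full-band nonreciprocal single-photon frequency conversion
between coupled-resonator waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well $M$ mechanical modes can convert the frequency of a
single photon nonreciprocally over the entire band of semi-infinite
coupled-resonator waveguides (CRWs) of equal bandwidth. We first prove a sum
rule: for any passive circulator with $N\geq 3$ ports, the logarithmic
suppression of the error, integrated with the weight $dk/\sin k$, is at most
$4\pi^2M/N$. Two families of optomechanical devices are then constructed
explicitly. The first has three or four ports and circulates perfectly, in one
direction, at any $M-2$ prescribed wave numbers. The second saturates the sum
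rule asymptotically. It follows that the smallest band-averaged error of an
$N$-port circulator is $\sqrt{M}\exp(-2\pi\sqrt{M/N})$, up to factors bounded
independently of $M$. The same law with $N=3$ holds for the best one-way
converter that uses either damping or additional CRWs as its sink. Earlier
closed-form designs for this system work at isolated wave numbers and reverse
their direction between the two halves of the band.
\end{abstract}

\maketitle

\section{Introduction}

The components of a hybrid quantum network work at different frequencies. A
link between them should therefore change the frequency of a photon, and it
should also stop signals that travel backwards. Optomechanical systems can do
both, because conversion paths through different mechanical modes interfere
with phases set by the driving lasers~\cite{Xu16}. Isolators and circulators of
this kind have been demonstrated in microwave
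circuits~\cite{Bernier,Peterson,Barzanjeh}.

Xu, Chen, Li, and Liu~\cite{Xu17} applied this mechanism to dispersive quantum
channels, namely semi-infinite coupled-resonator waveguides (CRWs). They
obtained a one-way converter with two mechanical modes, one of them strongly
damped, and T-shaped circulators with two or three modes. Each of their
closed-form designs works at a pair of wave numbers $k$ and $\pi-k$, in
opposite directions. Junctions of directly coupled CRWs~\cite{Xu17a,Yu} and
momentum switches on graphs~\cite{Switch} likewise route a particle perfectly
at isolated wave numbers. A short pulse occupies a large part of the band, so
one would like to know whether the whole band can be routed in one direction,
and at what cost.

More is known for channels without dispersion. Automated searches find minimal
coupled-mode setups at one working frequency~\cite{Landgraf}, and filter
synthesis widens the band of parametric circulators and
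isolators~\cite{Naaman,Kwende,Beck}. The Bode--Fano theory~\cite{Fano} limits
the bandwidth over which a given circulator junction can be
matched~\cite{Kord}. For reflection from a multiresonator memory, such a limit
was recently shown to be sharp as the number of resonators tends to
infinity~\cite{Churilov}. To our knowledge, no earlier work gives the best
nonreciprocity attainable with a given number of modes, or a device that
covers the whole band of a CRW.

In this paper, we solve this problem for CRWs of equal bandwidth. Let
$\epsilon(k)$ be the probability that a circulator with $N\geq3$ ports and $M$
mechanical modes fails to deliver a photon to the next port. We prove that
\begin{equation}\label{intro1}
\int_0^\pi\ln_+\!\frac{c}{\epsilon(k)}\,\frac{dk}{\sin k}
\leq\frac{4\pi^2M}{N}
\end{equation}
for all couplings, detunings and damping rates. Here $\ln_+=\max(\ln,0)$ and
$c>0$ depends only on $N$. We then construct devices, using only the couplings
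available in Ref.~\cite{Xu17}, which show that the coefficient $4\pi^2/N$ is
the best possible and that the least band-averaged error is
\begin{equation}\label{intro2}
\bar\epsilon_{\min}\asymp\sqrt{M}\,\exp\bigl(-2\pi\sqrt{M/N}\bigr).
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides stays between
positive constants independent of $M$. One-way converters obey the same laws
with $N$ replaced by $3$, provided the backward photon is removed by damping
alone or by additional CRWs alone.

Several of our tools are classical. The continuation of the scattering matrix
in $e^{ik}$ is standard in scattering on graphs~\cite{Childs}. The scalar
inequality behind Eq.~(\ref{intro1}) is due to Newman~\cite{Newman}. The design
of a symmetric circulator through its eigenphases goes back to Auld~\cite{Auld}
and was used for three chains in Ref.~\cite{Yu}. All-pass functions with a
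nearly constant phase difference were studied by Darlington~\cite{Darlington},
and tapered pole densities are known in rational approximation~\cite{TNW}. What
we add are the polynomial invariants that give the sharp coefficient in
Eq.~(\ref{intro1}), and the optomechanical nodes that attain it.

Section~II introduces the model and derives the limits. Section~III gives a
synthesis formula and circulators with prescribed working points. The full-band
devices are constructed in Sec.~IV, and Sec.~V contains our conclusions.

\section{Limits of nonreciprocal single-photon frequency conversion}

\subsection{Model and scattering matrix}

Consider $N$ semi-infinite CRWs, labeled $l=0,\dots,N-1$ (mod $N$), with
different cavity frequencies and a common hopping rate $\xi$. We set $\xi=1$.
The end cavities are coupled to $M\geq1$ nondegenerate mechanical modes and are
driven near their red sidebands. We start from the linearized rotating-frame
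Hamiltonian of Ref.~\cite{Xu17}, written for general $N$ and $M$:
\begin{align}\label{H}
H={}&-\sum_l\sum_{j\geq0}\bigl(a_{l,j}^\dag a_{l,j+1}+\mathrm{H.c.}\bigr)
+\sum_{m,m'}h_{mm'}d_m^\dag d_{m'}\notag\\
&+\sum_{l,m}\bigl(J_{lm}a_{l,0}^\dag d_m+\mathrm{H.c.}\bigr).
\end{align}
Here $a_{l,j}$ refers to the $j$th cavity of CRW-$l$ and $d_m$ to a mechanical
mode. Each complex coupling $J_{lm}$ is set by one laser tone, and
$h=\mathrm{diag}(\Delta_m-i\gamma_m)$ contains the detunings and damping rates.

All our constructions use a real diagonal $h$. The limits derived in this
section allow any matrix $h$ with $\mathrm{Im}\,h\equiv(h-h^\dag)/2i\leq0$. They
therefore also cover matching networks and shared reservoirs. Directly coupled
end cavities are covered by counting them among the $M$ modes.

A photon of wave number $k\in(0,\pi)$ has energy $E=-2\cos k=-z-z^{-1}$, where
$z=e^{ik}$. Let $u(j)=z^{-j}u_{\rm in}+z^ju_{\rm out}$ be the vector of its
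amplitudes in the $j$th cavities. After the mechanical amplitudes are
eliminated, the eigenequation at $j=0$ reads $\Sigma u(0)-u(1)=Eu(0)$, with
\begin{equation}
\Sigma(E)=J(E-h)^{-1}J^\dag .
\end{equation}
Hence $u_{\rm out}=Su_{\rm in}$, where
\begin{equation}\label{S}
S(z)=-(\Sigma+z^{-1})^{-1}(\Sigma+z).
\end{equation}
We disregard the finitely many $k$ at which an inverse used below does not
exist. All group velocities are equal, so the scattering flow from CRW-$l$ to
CRW-$l'$ is $I_{l'l}=|S_{l'l}|^2$. With $A=\Sigma+z^{-1}$ one has
\begin{equation}
A(1-SS^\dag)A^\dag=-4\sin k\;\mathrm{Im}\,\Sigma\geq0 .
\end{equation}
Thus $S$ is a contraction, and it is unitary if $h=h^\dag$.

The Woodbury identity turns Eq.~(\ref{S}) into $S=-z^2B$, with
\begin{align}
B(z)&=1-(1-z^2)JK(z)^{-1}J^\dag,\label{B}\\
K(z)&=1+zh+z^2(1-J^\dag J).
\end{align}
Put $p(z)=\det K(z)$, so that $p(0)=1$. Since $E$ is unchanged under $z\to1/z$,
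and since $K(z)-(1-z^2)J^\dag J=z^2K(1/z)$, we have
\begin{equation}\label{inv}
B(1/z)=B(z)^{-1},\qquad \det B=\frac{z^{2M}p(1/z)}{p(z)} .
\end{equation}
Moreover, the minor of $B$ with rows $\mathcal R$ and columns $\mathcal C$
satisfies
\begin{equation}\label{minor}
p\det B_{\mathcal{RC}}=\det\begin{pmatrix}K&(J_{\mathcal C})^\dag\\
(1-z^2)J_{\mathcal R}&1_{\mathcal{RC}}\end{pmatrix},
\end{equation}
where $J_{\mathcal R}$ consists of the rows $\mathcal R$ of $J$. On the right,
$M$ columns are quadratic in $z$ and the others are constant. So \emph{$p$
times any minor of $B$ is a polynomial of degree at most $2M$}.

We define the errors of a converter from CRW-0 to CRW-1 and of a circulator by
\begin{align}
\epsilon_{\rm con}(k)&=1-I_{10}+I_{01},\\
\epsilon_{\rm cir}(k)&=1-\frac1N\sum_lI_{l+1,l},
\end{align}
and their band averages by $\bar\epsilon=\pi^{-1}\int_0^\pi\epsilon\,dk$.

The closed-form designs of Ref.~\cite{Xu17} have all $\Delta_m=0$. Then
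$\Sigma(-E)=-\Sigma(E)^\dag$, and Eq.~(\ref{S}) gives
$I_{l'l}(\pi-k)=I_{ll'}(k)$. The converter of that work thus has
$\bar\epsilon_{\rm con}=1$, and its equal-bandwidth circulator has
$\bar\epsilon_{\rm cir}\geq1/2$. Adding more resonant modes would not change
this.

\subsection{Sum rule for converters and circulators}

We treat two classes of devices, each with a pair of constants $(\nu,c)$.

(i) Converters with $N=2$ and arbitrary damping, or with arbitrary $N$ and no
damping. Here $\epsilon=\epsilon_{\rm con}$, $\nu=3$, and $c=1/4$.

(ii) Circulators with $N\geq3$ and arbitrary damping. Here
$\epsilon=\epsilon_{\rm cir}$, $\nu=N$, and $c=\sin^2(2\pi/N)/(4N)$.

We shall prove that in both classes
\begin{equation}\label{sum}
\int_0^\pi\ln_+\!\frac{c}{\epsilon(k)}\,\frac{dk}{\sin k}
\leq\Lambda\equiv\frac{4\pi^2M}{\nu}.
\end{equation}
The origin of this limit is Eq.~(\ref{inv}). A node that routes forward at $k$
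must route backward when continued to $-k$, and the two regimes meet at the
band edges. To quantify this, we find for each class a polynomial $W$ of degree
at most $4M$ such that
\begin{equation}\label{key}
\left|\frac{W(e^{ik})}{W(e^{-ik})}\right|\leq
\left[\frac{\epsilon(k)}{c}\right]^{\nu/2}
\quad\text{if }\epsilon(k)\leq c .
\end{equation}

For the converter, let $B_2$ be the block of $B$ belonging to CRW-0 and CRW-1.
Take the polynomials $P=p\det B_2$ and $Q=pB_{01}$ and define
\begin{equation}
W(z)=z^{2M}\bigl[P(z)\bar P(1/z)-Q(z)\bar Q(1/z)\bigr],
\end{equation}
where the bar conjugates the coefficients. On the unit circle $|W|=|p|^2|D|$,
with $D=|\det B_2|^2-|B_{01}|^2$. At $z=e^{ik}$, expanding the determinant gives
\begin{align}
D={}&I_{00}I_{11}-I_{01}(1-I_{10})\notag\\
&-2\,\mathrm{Re}\,(B_{00}B_{11}B_{01}^*B_{10}^*).
\end{align}
Rows and columns of a contraction have norm at most one, so
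$I_{00},I_{11}\leq1-I_{10}$. For $\epsilon\leq1/4$ it follows that
\begin{equation}
|D|\leq\epsilon^2+2\epsilon^{3/2}\leq\tfrac52\epsilon^{3/2}\leq\tfrac5{16}.
\end{equation}
Next we evaluate $W(1/z)$ from Eq.~(\ref{inv}). Without damping,
$B(1/z)=B(z)^\dag$ and $|p(1/z)|=|p(z)|$, so that
\begin{equation}
\frac{|W(1/z)|}{|p(z)|^2}=\bigl|I_{10}-|\det B_2|^2\bigr|
=|1-\epsilon-D|\geq\tfrac7{16}.
\end{equation}
For $N=2$ with damping, $B(1/z)$ has determinant $1/\det B$ and $01$ element
$-B_{01}/\det B$. The same ratio is then $1-I_{01}\geq3/4$. In both cases
$|W(z)/W(1/z)|\leq\frac{40}{7}\epsilon^{3/2}\leq(4\epsilon)^{3/2}$, which is
Eq.~(\ref{key}).

For the circulator, let $\zeta=e^{2\pi i/N}$ and
$C=\mathrm{diag}(1,\zeta,\dots,\zeta^{N-1})$, and define
\begin{equation}
X_\pm=CB-\zeta^{\pm1}BC,\qquad W=p^2\det X_+ .
\end{equation}
The determinant of a sum of two matrices is a signed sum of products of their
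complementary minors. By Eq.~(\ref{minor}), $W$ is therefore a polynomial of
degree at most $4M$. Equation~(\ref{inv}) gives
$X_+(1/z)=-\zeta B^{-1}X_-B^{-1}$, with the right side taken at $z$. On the
unit circle this yields
\begin{equation}\label{ratio}
|W(z)/W(1/z)|=|\det X_+/\det X_-| .
\end{equation}
The elements of $X_+$ are $(\zeta^{l'}-\zeta^{l+1})B_{l'l}$, so the forward
amplitudes drop out, whatever their phases. The Frobenius norm thus obeys
$\|X_+\|_F^2\leq4N\epsilon$. The inequality of arithmetic and geometric means,
applied to the squared singular values, gives
\begin{equation}
|\det X_+|\leq(4\epsilon)^{N/2}.
\end{equation}
The singular values of $B$ are at most one, and their squares add up to at
least $N(1-\epsilon)$. Each is therefore at least $\sqrt{1-N\epsilon}$. Put
$s_N=\sin(2\pi/N)$, so that $X_-=2is_NBC+X_+$. For $\epsilon\leq c$ we have
$N\epsilon\leq s_N^2/4\leq1/4$, and every singular value of $X_-$ is at least
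\begin{equation}
2s_N\sqrt{1-N\epsilon}-2\sqrt{N\epsilon}\geq(\sqrt3-1)s_N .
\end{equation}
The ratio~(\ref{ratio}) is then at most
$(8\epsilon/s_N^2)^{N/2}\leq(\epsilon/c)^{N/2}$, which is again
Eq.~(\ref{key}).

It remains to integrate. We use the variables
\begin{equation}
t=\tan(k/2)=e^x,\qquad z=\frac{1+it}{1-it},
\end{equation}
for which $dk/\sin k=dt/t=dx$, $\sin k=\sech x$, and $E=2\tanh x$. If
$\epsilon\geq c$ almost everywhere, Eq.~(\ref{sum}) is trivial. Otherwise the
estimates above show that $W\not\equiv0$. Its real roots cancel from the ratio
in Eq.~(\ref{key}). Each nonreal root $z_j$ contributes one factor to
\begin{equation}\label{factor}
\left|\frac{W(e^{ik})}{W(e^{-ik})}\right|
=\prod_j\left|\frac{t-\tau_j}{t+\tau_j}\right|,\qquad
\tau_j=i\frac{1-z_j}{1+z_j}.
\end{equation}
The logarithm of each factor has a fixed sign for $t>0$. Splitting its integral
at $t=|\tau_j|$ and expanding in powers gives Newman's
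inequality~\cite{Newman},
\begin{equation}
\int_0^\infty\Bigl|\ln\Bigl|\frac{t-\tau}{t+\tau}\Bigr|\Bigr|\frac{dt}{t}
=4\Bigl|\sum_{n\ \rm odd}\frac{\cos(n\arg\tau)}{n^2}\Bigr|\leq\frac{\pi^2}{2},
\end{equation}
where the sum runs over $n=1,3,\dots$. There are at most $4M$ factors. By
Eq.~(\ref{key}), $\nu/2$ times the left side of Eq.~(\ref{sum}) is thus at most
$2\pi^2M$. This proves the sum rule.

Two consequences will be needed. First, consider the energy window
$|E|\leq2\tanh(L/2)$, that is, $|x|\leq L/2$. Keeping $\epsilon\leq\epsilon_0$
throughout this window requires
\begin{equation}\label{lowwin}
M\geq\frac{\nu}{4\pi^2}\,L\ln\frac{c}{\epsilon_0}.
\end{equation}
In particular, no finite node is perfect on an interval. Second, Jensen's
inequality, $\sech x\geq e^{-|x|}$, and Eq.~(\ref{sum}) give, for any $U>0$,
\begin{equation}
\pi\bar\epsilon\geq\int_{-U}^{U}\epsilon\,e^{-|x|}dx
\geq2Uc\,\exp\Bigl(-\frac{\Lambda}{2U}-\frac U2\Bigr).
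\end{equation}
With $U=\sqrt\Lambda$ we obtain
\begin{equation}\label{lowavg}
\bar\epsilon\geq\frac{2c}{\pi}\sqrt\Lambda\;e^{-\sqrt\Lambda}.
\end{equation}

\section{Single-photon circulators with prescribed working points}

\subsection{Model and scattering matrix}

From now on the mechanical modes are undamped. We divide them into groups
$q=0,\dots,N-1$ and give mode $m$ of group $q$ the couplings
\begin{equation}\label{J}
J_{lm}=g_m\zeta^{-ql}/\sqrt N .
\end{equation}
The vectors with components $\zeta^{-ql}/\sqrt N$ then diagonalize $\Sigma$. Its
eigenvalues are $\sigma_q=\sum_{m\in q}g_m^2/(E-\Delta_m)$, and
\begin{equation}\label{cyc}
B_{l'l}=\frac1N\sum_qb_q\zeta^{-q(l'-l)},\qquad
z^2b_q=\frac{\sigma_q+z}{\sigma_q+z^{-1}}.
\end{equation}
The circulator is perfect when $b_q\zeta^{-q}$ is independent of
$q$~\cite{Auld}. Reversing all the drive phases, $J\to J^*$, transposes $S$ and
so reverses the direction at every wave number.

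We now show that one group can produce any function of the form
\begin{equation}\label{b}
b=\pm\prod_{j=1}^n\frac{1+ite^{-v_j}}{1-ite^{-v_j}}
=\pm\prod_{j=1}^n\frac{z-r_j}{1-r_jz},
\end{equation}
where the $v_j$ are real and $r_j=-\tanh(v_j/2)$. On the unit circle
$b=e^{i\theta(k)}$ with $\theta'\geq0$. Within the band,
\begin{equation}\label{theta}
\theta(k)=\theta(0)+\sum_j2\arctan e^{x-v_j},\quad\theta(0)\in\pi\mathbb Z .
\end{equation}
The rule is to find all solutions $k_m\in(0,\pi)$ of
\begin{equation}\label{km}
2k_m+\theta(k_m)\in2\pi\mathbb Z
\end{equation}
and to use one mechanical mode for each, with
\begin{equation}\label{rule}
\Delta_m=-2\cos k_m,\qquad g_m^2=\frac{4\sin^2k_m}{2+\theta'(k_m)}.
\end{equation}

This is a partial-fraction expansion of Foster's type~\cite{Foster}. To verify
it, solve Eq.~(\ref{cyc}) for $\sigma$:
\begin{equation}
\sigma=-\frac{z(1-b)}{1-z^2b}=-\frac1z+\frac{z^{-1}-z}{1-z^2b}.
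\end{equation}
Since $b(1/z)=1/b(z)$, this function is invariant under $z\to1/z$ and is thus
rational in $E$. It vanishes at $z=0$, that is, at $E=\infty$. Inside the unit
circle $|z^2b|<1$, so all poles lie on the circle. The zeros of $1-z^2b$ there
are simple, because $2+\theta'>0$, and any at $z=\pm1$ are canceled by the
numerator. The poles are therefore exactly the $\Delta_m$. Near $k_m$ the
leading terms are $\sigma\simeq2\sin k_m/[(2+\theta')(k-k_m)]$ and
$E-\Delta_m\simeq2(k-k_m)\sin k_m$, so the residue is $g_m^2$, as claimed.

Across the band, $2k+\theta$ increases by $(n+2)\pi$, starting from a multiple
of $\pi$. Hence \emph{$b$ needs at most $n/2+1$ modes, and $b$ and $-b$ together
need exactly $n+1$}. Note also that $|\Delta_m|<2$ and
$|J_{lm}|\leq\sqrt{2/N}$, however large $n$ is.

\subsection{Three-port and four-port circulators}

Two detuned modes already circulate in one direction over a wide band. Take
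$N=3$, leave group 0 empty, and put one mode with $g^2=2$ in each of the groups
1 and 2. Choose their detunings as $\pm(2/\sqrt3)\sin k_0$, for any
$k_0\in(0,\pi)$. With $y=\sin k/\sin k_0$, Eq.~(\ref{cyc}) gives $b_0=1$ and
$b_1=b_2^*=(1+i\sqrt3y)/(1-i\sqrt3y)$, so that
\begin{equation}
I_{10}=I_{21}=I_{02}=\left[1-\frac{(1-y)^2}{1+3y^2}\right]^2 .
\end{equation}
The device is perfect at both $k_0$ and $\pi-k_0$. For $\sin k_0=5/6$ and
$\pi/4\leq k\leq3\pi/4$, the fraction is largest at one of the extreme values
$y=0.6\sqrt2$ and $y=1.2$, where it is below $0.0076$. The forward flows thus
exceed $0.98$ on half of the range of $k$.

With more modes, the working points can be chosen freely. Take $M\geq3$ and any
$n=M-2$ wave numbers $\kappa_j\in(0,\pi)$, and define
\begin{equation}
F(t)=\prod_{j=1}^n\frac{t-t_j}{t+t_j},\qquad G=i\,\frac{1+iF}{1-iF},
\end{equation}
with $t_j=\tan(\kappa_j/2)$. The function $G$ has degree $n$, and
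$F(-t)=1/F(t)$ implies $G(-t)=1/G(t)$. Its zeros satisfy $F=i$. Now $|F|=1$ only
on the imaginary axis and at infinity, while $F$ is real at $0$ and $\infty$.
The zeros therefore have the form $t=\pm ie^{v}$ with $v$ real, and the poles
are their negatives. Consequently $G=b_1/b_0$, where $b_0$ and $b_1$ have the
form~(\ref{b}) and contain $n$ factors in total.

For $N=4$ we assign $b_0,b_1,-b_0,-b_1$ to the four groups. This takes $n+2=M$
modes. Equation~(\ref{cyc}) gives $B_{ll}=B_{l+2,l}=0$ and
\begin{equation}
B_{l+1,l}=\frac{b_0}{1-iF},\qquad B_{l-1,l}=\frac{-iFb_0}{1-iF}.
\end{equation}
This circulator is free of reflection in the entire band, and its error is
\begin{equation}\label{four}
\epsilon_{\rm cir}=\frac{F^2}{1+F^2},\qquad
F=\prod_{j=1}^{M-2}\frac{\sin[(k-\kappa_j)/2]}{\sin[(k+\kappa_j)/2]}.
\end{equation}

A T-shaped circulator with the same modes is obtained by removing CRW-3. This is
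equivalent to imposing $u_3(0)=0$, that is, $u_{{\rm in},3}=-u_{{\rm out},3}$.
Since $S_{33}=0$, the new amplitudes are $S_{l'l}-S_{l'3}S_{3l}$, and
\begin{equation}\label{three}
I_{10}=I_{21}=\frac1{1+F^2},\qquad I_{02}=\frac1{(1+F^2)^2}.
\end{equation}
Its error is at most $4F^2/3$. Both devices are perfect at every $\kappa_j$.

The best working points for a window $|x|\leq L/2$ follow from Zolotarev's
problem. Let $Z_n$ be the infimum of
$\sup_{\mathcal I}|r|/\inf_{-\mathcal I}|r|$ over rational functions $r$ of
degree at most $n$, where $\mathcal I=[e^{-L/2},e^{L/2}]$. It is known that
\begin{equation}\label{Z}
e^{-\pi^2n/\mu}\leq Z_n\leq4e^{-\pi^2n/\mu},\qquad
\mu=\frac{\pi\,\mathsf K(\lambda)}{2\,\mathsf K(e^{-L})},
\end{equation}
where $\lambda=\sqrt{1-e^{-2L}}$ and $\mathsf K$ is the complete elliptic
integral of the first kind as a function of the modulus (Sec.~3 of
Ref.~\cite{BT}). The infimum is attained by $r=F$ with
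$t_j=e^{L/2}\dn[(2j-1)\mathsf K(\lambda)/(2n),\lambda]$, and then
$\max_{\mathcal I}F^2=Z_n$~\cite{Akhiezer,Wachspress}.

Conversely, suppose that a device of class (i) or (ii) has
$\epsilon\leq\epsilon_0<c$ in the window. The product in Eq.~(\ref{factor}) is
inverted by $t\to-t$, so Eq.~(\ref{key}) gives $Z_{4M}\leq(\epsilon_0/c)^\nu$.
By Eq.~(\ref{Z}),
\begin{equation}\label{lowZ}
\epsilon_0\geq c\,e^{-\Lambda/\mu}.
\end{equation}
For four ports, the least worst-case error in the window therefore satisfies
\begin{equation}\label{fouropt}
\tfrac1{16}\,e^{-\pi^2M/\mu}\leq\epsilon_{0,\min}\leq4\,e^{-\pi^2(M-2)/\mu}.
\end{equation}
The circulator~(\ref{four}) thus has the optimal exponential rate in every
window. For three ports, Eq.~(\ref{lowZ}) leaves room for an exponent larger by
a factor $4/3$ than that of Eq.~(\ref{three}). The next section shows that this
factor can be gained for wide windows, and treats all $N$ at once.

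\section{Full-band single-photon circulator and converter}

\subsection{Model and scattering matrix}

We keep the couplings~(\ref{J}) and choose the points $v_j$ of the $N$ groups as
shifted copies of one nonuniform lattice. For parameters $R\geq3$ and $L\geq0$,
define
\begin{align}
\rho(w)&=R-\ln(1+e^{w-L/2})-\ln(1+e^{-w-L/2}),\\
\Phi(w)&=\frac1{2\pi^2}\int_0^w\rho(w')\,dw'.
\end{align}
Both functions are analytic for $|\mathrm{Im}\,w|<\pi$, and $\Phi$ is continuous
up to the boundary of this strip. On the real axis $\rho$ is even, decreases
with $|w|$, and satisfies $|\rho'|<1$ and $\rho(0)>1$. Let $V>0$ be the solution
of $\rho(V)=1$.

For group $q$, we take in Eq.~(\ref{b}) all the points $v_j\in(-V,V]$ with
\begin{equation}\label{nodes}
\Phi(v_j)+2q/N\in\mathbb Z,
\end{equation}
and fix the sign by $\theta_q(0)=\pi\lfloor\Phi(-V)+2q/N\rfloor$.
Equations~(\ref{J}), (\ref{km}), and (\ref{rule}) then determine every detuning
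and coupling. Each group has at most $2\Phi(V)+1$ points. Since
$\rho(v)\leq R-\max(|v|-L/2,0)$, we have $2\Phi(V)\leq(LR+R^2)/(2\pi^2)$. The
number of mechanical modes used is therefore at most
\begin{equation}\label{count}
\frac{N}{4\pi^2}\,(LR+R^2)+\frac{3N}{2}.
\end{equation}

Let $\hat\Phi$ equal $\Phi$ on $[-V,V]$ and be continued by the constants
$\Phi(\pm V)$ outside. Using $\int_{v_j}^\infty\sech(x-v)\,dv=2\arctan
e^{x-v_j}$ and $\int\sech v\,dv=\pi$, we can write Eq.~(\ref{theta}) as
\begin{equation}
\theta_q=\int_{-\infty}^\infty\sech(x-v)\,
\bigl\lfloor\hat\Phi(v)+2q/N\bigr\rfloor\,dv .
\end{equation}
Now insert $\lfloor s\rfloor=s-\frac12+\chi(s)$. Here $|\chi|\leq\frac12$, and
$\chi(s)=\sum_{n\geq1}\sin(2\pi ns)/(\pi n)$ for noninteger $s$. We obtain
$\theta_q=\Theta+2\pi q/N+\delta_q$, where $\Theta$ does not depend on $q$ and
\begin{equation}\label{delta}
\delta_q=\int_{-\infty}^\infty\sech(x-v)\,
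\chi\bigl(\hat\Phi(v)+2q/N\bigr)\,dv .
\end{equation}
The forward amplitude is $B_{l+1,l}=e^{i\Theta}N^{-1}\sum_qe^{i\delta_q}$. The
error is the variance of the $N$ numbers $e^{i\delta_q}$, so
\begin{equation}\label{var}
\epsilon_{\rm cir}\leq\frac1N\sum_q|e^{i\delta_q}-1|^2\leq\max_q\delta_q^2 .
\end{equation}

\subsection{Optimal circulator and converter}

We first prove that, at every wave number,
\begin{equation}\label{point}
\epsilon_{\rm cir}\leq64\,e^{-\rho(x)} .
\end{equation}
Put $\eta=e^{-\rho(x)/2}$. Since $\epsilon_{\rm cir}\leq1$, we may assume
$\eta<1/8$, and by Eq.~(\ref{var}) it suffices to show $|\delta_q|\leq8\eta$.
This assumption implies $|x|<V$. Because $|\rho'|<1$, the distance $d=V-|x|$ is
at least $\rho(x)-1$, and so
\begin{equation}\label{d}
e^{-d}\leq e\eta^2<0.34\,\eta,\qquad 1/\sinh d<0.69\,\eta .
\end{equation}
The region $|v|>V$ contributes at most $2e^{-d}$ to $|\delta_q|$. On $[-V,V]$ the
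Fourier series of $\chi$ can be integrated term by term, as its partial sums are
uniformly bounded. Hence
\begin{align}
|\delta_q|&\leq2e^{-d}+\sum_{n\geq1}\frac{|T_n|}{\pi n},\label{Tsum}\\
T_n&=\int_{-V}^V\sech(x-w)\,e^{2\pi in\Phi(w)}\,dw .
\end{align}

For real $v$ and $0\leq y<\pi$, the triangle inequality gives
$\mathrm{Re}\,\rho(v+iy)\geq\rho(v)$. Integration over $y$ yields
$\mathrm{Im}\,\Phi(v+iy)\geq y\rho(v)/(2\pi^2)$, that is,
\begin{equation}\label{decay}
\bigl|e^{2\pi in\Phi(v+iy)}\bigr|\leq e^{-ny\rho(v)/\pi},\qquad0\leq y\leq\pi .
\end{equation}
We move the path of $T_n$ to the other three sides of the rectangle with corners
$\pm V$ and $\pm V+i\pi$. There are three contributions.

(a) The path crosses one simple pole, at $w=x+i\pi/2$, where the residue of
$\sech(x-w)$ has modulus one. By Eq.~(\ref{decay}) the pole contributes at most
$2\pi\eta^n$.

(b) On the vertical sides $|\sech(x-w)|\leq1/\sinh d$ and $\rho(\pm V)=1$.
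Together they contribute at most $2\pi/(n\sinh d)$.

(c) On the upper side, $w=v+i\pi$, we have $|\sech(x-w)|\leq2e^{-|x-v|}$. From
$\rho(v)\geq1$ and $|\rho'|<1$ we get
$e^{-n\rho(v)}\leq e^{1/2-n}\eta\,e^{|x-v|/2}$. This side contributes at most
$8e^{1/2-n}\eta$.

Inserting these bounds in Eq.~(\ref{Tsum}) and using Eq.~(\ref{d}), we find
\begin{align}
|\delta_q|&\leq2e^{-d}+\frac{2\eta}{1-\eta}+\frac{\pi^2}{3\sinh d}
+\frac{8\sqrt e\,\eta}{\pi}\ln\frac{e}{e-1}\notag\\
&\leq(0.7+2.3+2.3+2.0)\,\eta<8\eta .
\end{align}
This proves Eq.~(\ref{point}).

To cover the full band with $M\geq2N$ modes, we choose
\begin{equation}\label{choice}
L=0,\qquad R=\sqrt{\Lambda-6\pi^2},\qquad\Lambda=4\pi^2M/N .
\end{equation}
Then $R>3$, and the count~(\ref{count}) equals $M$. Unused modes are left
undriven. Equation~(\ref{point}) becomes
\begin{equation}\label{full}
\epsilon_{\rm cir}(k)\leq128\,e^{-R}\Bigl(1+\frac1{\sin k}\Bigr).
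\end{equation}
We use this for $|x|\leq R$ and $\epsilon_{\rm cir}\leq1$ elsewhere. With
$dk=\sech x\,dx$ this gives
$\pi\bar\epsilon_{\rm cir}\leq[128(\pi+2R)+4]e^{-R}$. Together with
Eq.~(\ref{lowavg}), the infimum $\bar\epsilon_{\min}$ over all passive
circulators with $M$ modes satisfies
\begin{equation}\label{main}
\frac{2c}{\pi}\sqrt\Lambda\,e^{-\sqrt\Lambda}\leq\bar\epsilon_{\min}
\leq(82R+130)\,e^{-R}.
\end{equation}
Since $0<\sqrt\Lambda-R\leq\sqrt2\pi$, the ratio of the two bounds is bounded
independently of $M$. This establishes Eq.~(\ref{intro2}). We have not optimized
the prefactors, and they are far apart. Even so, for a T-shaped waveguide with
$24$ modes one has $R=\pi\sqrt{26}$, and Eq.~(\ref{main}) guarantees a
band-averaged error below $2\times10^{-4}$.

The same devices saturate the sum rule. Equation~(\ref{full}) implies
$\epsilon_{\rm cir}\leq256\,e^{|x|-R}$. For large $M$, the left side of
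Eq.~(\ref{sum}) is therefore at least
\begin{equation}
[R-\ln(256/c)]^2=\Lambda-O(\sqrt\Lambda),
\end{equation}
so the coefficient $4\pi^2/N$ cannot be lowered.

For a uniform error $\epsilon_0<c$ in the window $|x|\leq L/2$, we take instead
$R=\ln(256/\epsilon_0)$. This suffices because $e^{-\rho}\leq4e^{-R}$ in the
window. By Eqs.~(\ref{lowwin}) and (\ref{count}), the least number of modes
obeys
\begin{equation}\label{modes}
L\ln\frac c{\epsilon_0}\leq\frac{4\pi^2M_{\min}}{N}\leq LR+R^2+6\pi^2 .
\end{equation}
The ratio of the two bounds tends to one for $1\ll\ln(1/\epsilon_0)\ll L$. In
this limit $M_{\min}\sim NL\ln(1/\epsilon_0)/(4\pi^2)$.

Finally, the device with $N=3$ is also a one-way converter from CRW-0 to CRW-1,
with CRW-2 as the sink. Since $I_{01}\leq1-I_{21}$ and all forward flows are
equal, $\epsilon_{\rm con}\leq2\epsilon_{\rm cir}$. On the other hand,
Eq.~(\ref{lowavg}) holds with $\nu=3$ for every converter of class (i). The
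infimum over that class is thus
\begin{equation}\label{conv}
\bar\epsilon_{\rm con,\,min}\asymp\sqrt M\exp\bigl(-2\pi\sqrt{M/3}\bigr),
\end{equation}
and the coefficient $4\pi^2/3$ in its sum rule is sharp as well. Neither a
converter with two CRWs and damped modes, such as that of Ref.~\cite{Xu17}, nor
a lossless one with more sinks can improve on the T-shaped device by more than a
constant factor in $\bar\epsilon_{\rm con}$.

\section{Conclusions}

We have shown that the dispersion of CRWs imposes a sum rule on nonreciprocal
frequency conversion, and that explicit optomechanical nodes saturate it
asymptotically. This fixes the least band-averaged error, up to a constant
factor, for circulators with any number of ports and for one-way converters
[Eqs.~(\ref{main}) and (\ref{conv})]. We have also obtained three-port and
four-port circulators that are perfect at $M-2$ freely chosen wave numbers. The
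four-port one has the optimal exponential rate in every window. None of these
devices needs direct coupling between CRWs, coupling between mechanical modes,
or an optomechanical coupling larger than the hopping rate. All of them are
reversed by reversing the drive phases.

Some questions remain open. Our limits assume equal bandwidths, so they do not
apply to those circulators of Ref.~\cite{Xu17} whose third CRW has a different
hopping rate. The converter limit has not been proved when damping and
additional CRWs are used together. For a fixed window and $M\to\infty$, we have
found the exact exponent only for $N=4$.

As in Ref.~\cite{Xu17}, cavity loss and thermal phonons have been neglected. Our
constructions also neglect mechanical damping, although the limit on circulators
allows for it. An implementation needs up to $NM$ drive tones, and the
mechanical frequencies and their differences must be large enough for the
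rotating-wave approximation to hold. The few-mode circulators of Sec.~III are
therefore the natural candidates for a first experiment.

\end{document}
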